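\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

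\begin{document}

\title[Prescribing the Poles of Weighted Zetas]{Prescribing the Poles of Weighted Zeta Functions on Open Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"utte and Weich proved that the weighted zeta functions of an open hyperbolic system are meromorphic, that their poles are Pollicott-Ruelle resonances, and that the order of each pole is at most that of the resolvent. We prove the converse for transitive trapped sets satisfying a nondegeneracy condition, which holds for Anosov flows and for all nontrivial basic sets in dimension three. A generic weight with arbitrarily small support produces a pole of maximal order at every resonance. For mixing flows, the polar parts on a set of resonances can be prescribed freely if and only if this set is finite in every right half-plane. The proof shows that products of resonant and co-resonant states are supported on the whole trapped set. Examples show that the additional hypotheses cannot be omitted.
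\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A weighted zeta function is a sum over the closed orbits of a hyperbolic flow in which each orbit is counted with the integral of a test function along it. Sch\"utte and Weich \cite{SW} continued these functions meromorphically and expressed their polar parts through the resolvent. Their theorem says where poles may occur and how large their order may be. It leaves open whether a weight with small support detects a given resonance, and whether Jordan blocks produce multiple poles; for the constant weight all poles are simple. We answer both questions, and we determine the sets of resonances on which the polar parts can be chosen at will.

\subsection{Statement of results}

The setting is that of \cite{SW}. Let $\varphi_t$ be the flow of a smooth vector field $X$ without zeros on a manifold $\M$. Its trapped set $K$, the union of all complete relatively compact orbits, is assumed to be compact, hyperbolic and contained in the interior of $\M$. Let $\E\to\M$ be a complex vector bundle and $\X$ a first order operator on its sections with $\X(fu)=(Xf)u+f\X u$. We write $\alpha_{w,t}:\E_w\to\E_{\varphi_t(w)}$ for the associated parallel transport. For a weight $F\in C^\infty(\M,\End\E)$ and $\re\lambda\gg1$ put
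\begin{equation}\label{eq:zeta}
Z_F^{\X}(\lambda):=\sum_\gamma\frac{e^{-\lambda T_\gamma}}{|\det(\mathrm{id}-\mathcal P_\gamma)|}\int_0^{T_\gamma^\#}\tr\big(\alpha_{\gamma(t),T_\gamma}F(\gamma(t))\big)\,dt .
\end{equation}
Here $\gamma$ runs over the closed orbits, $T_\gamma$ and $T_\gamma^\#$ are the period and the primitive period, and $\mathcal P_\gamma=d\varphi_{-T_\gamma}|_{E_s\oplus E_u}$. For $F=f\cdot\mathrm{id}$ this is the function $Z_f^\X$ of \cite{SW}. On a line bundle, and in particular for $\X=X$, every weight has this form.

Let $\lambda_0$ be a resonance, that is, a pole of the continued resolvent $(\X+\lambda)^{-1}$. Denote its order by $J(\lambda_0)$ and its residue by $\Pi_{\lambda_0}$. The main theorem of \cite{SW} states that $Z_F^\X$ is meromorphic on $\C$, that it is holomorphic away from the resonances, and that its polar part at $\lambda_0$ is\footnote{The theorem is stated there for scalar weights; see Section \ref{setup.1} for general $F$. The sign of $\X$ in \eqref{eq:polar} is the one obtained in the proof in \cite[Section~4.1]{SW}.}
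\begin{equation}\label{eq:polar}
\sum_{k=0}^{J(\lambda_0)-1}\frac{\T_{\lambda_0,k}(F)}{(\lambda-\lambda_0)^{k+1}},\qquad \T_{\lambda_0,k}(F):=\tr^\flat\big((-\X-\lambda_0)^k\Pi_{\lambda_0}F\big).
\end{equation}
The $\T_{\lambda_0,k}$ are distributions supported in $K$. On scalar weights, $\T_{\lambda_0,0}$ is the \emph{invariant Ruelle distribution}.

We call $K$ \emph{transitive} if it is the $\omega$-limit set of one of its points, and \emph{mixing} if $\varphi_t|_K$ is topologically mixing. Let $W^s$ and $W^u$ denote the strong stable and unstable manifolds.

\begin{definition}[Nondegenerate Trapped Sets]\label{def:nd}
$K$ is \emph{nondegenerate} if it contains a periodic point $p$ with the following property: every germ at $p$ of a smooth function on $W^u(p)$ or on $W^s(p)$ which vanishes on $K$ has zero Taylor series at $p$.
\end{definition}

This holds for all Anosov flows, for all transitive $K$ in dimension three except single closed orbits, and for Zariski dense convex cocompact hyperbolic manifolds (Lemma \ref{lem:examples}).

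Fix a compact set $Q\subseteq\M$, as small as we like, whose interior meets $K$. Let $\F_Q$ be the Fr\'echet space of smooth weights supported in $Q$. We call a set $\Lambda$ of resonances \emph{free} if for every family of complex numbers $c_{\lambda_0,k}$, with $\lambda_0\in\Lambda$ and $0\le k<J(\lambda_0)$, there is an $F\in\F_Q$ such that $Z_F^\X$ has the polar part $\sum_kc_{\lambda_0,k}(\lambda-\lambda_0)^{-k-1}$ at each $\lambda_0\in\Lambda$.

\begin{theorem}[Poles of Weighted Zetas]\label{thm:main}
Let $K$ be transitive and nondegenerate.
\begin{enumerate}
\item For every resonance $\lambda_0$ and every $0\le k<J(\lambda_0)$ we have $\supp\T_{\lambda_0,k}=K$.
\item For all $F\in\F_Q$ outside a countable union of closed hyperplanes, the poles of $Z_F^\X$ are exactly the resonances, and the pole at $\lambda_0$ has order exactly $J(\lambda_0)$.
\item Suppose that $K$ is mixing. Then a set $\Lambda$ of resonances is free if and only if $\Lambda\cap\{\re\lambda>-R\}$ is finite for every $R>0$.
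\end{enumerate}
\end{theorem}

Thus in the mixing case the bound on the pole order in \eqref{eq:polar} is the only constraint on finitely many polar parts, even for weights supported in a small ball.

\begin{remark}
The theorem is false in the full generality of \cite{SW}. Section \ref{app.2} contains a mixing but degenerate system with $\X=X$ for which an invariant Ruelle distribution is supported on a single closed orbit. The same happens for a bundle of rank two over the geodesic flow of a compact hyperbolic surface if only scalar weights are admitted. This is why \eqref{eq:zeta} allows weights in $\End\E$.
\end{remark}

Theorem \ref{thm:main} rests on a statement about the spaces $V_+(\lambda_0):=\operatorname{ran}\Pi_{\lambda_0}$ and $V_-(\lambda_0):=\operatorname{ran}\Pi_{\lambda_0}^*$ of generalized resonant and co-resonant states. These consist of distributional sections of $\E$ and $\E^*$ over a neighborhood $\U$ of $K$. Their wavefront sets are transversal, so the pointwise tensor product $\m(u\otimes v)$ is a well-defined distributional section of $\E\otimes\E^*$, supported in $K$. For $\X=X$ it is the ordinary product $uv$.

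\begin{theorem}[Products of Resonant States]\label{thm:product}
Let $K$ be transitive and nondegenerate, and let $\lambda_0,\lambda_1$ be resonances. Then $\supp\m(W)=K$ for every nonzero $W\in V_+(\lambda_0)\otimes V_-(\lambda_1)$. If $K$ is mixing, the same holds for every nonzero $W$ in the algebraic direct sum of these spaces over all pairs $(\lambda_0,\lambda_1)$.
\end{theorem}

The closest earlier results concern the two factors separately, for transitive Anosov flows. Weich \cite{Wei} proved that generalized resonant states have full support. Lefeuvre and Potrie \cite[Corollary~1.5]{LP} proved that a resonant state cannot even vanish on a piece of a strong leaf. Such statements do not pass to products: Delarue \cite{Del} constructed distributions with full support and with the wavefront sets of resonant and co-resonant states whose product is zero.

To our knowledge, full support of products was known only in special cases. One is the leading resonance of a real potential, where the product is an equilibrium state \cite{Hum}. Another concerns certain resonant forms on hyperbolic $3$-manifolds \cite[Proposition~4.6]{CDDP}. See also the pairing formula of \cite{GHW} for the first band on locally symmetric spaces. The argument of \cite{CDDP} identifies the product with a tensor product of boundary values. We also reduce to a tensor product, but obtain it as a scaling limit at a closed orbit, which needs no smoothness of the invariant foliations.

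As a further consequence, all resonances of a transitive Anosov flow become simple after adding a generic potential supported in $Q$ (Theorem \ref{thm:simple}).

\subsection{Paper organization}

Section \ref{setup} collects what we need about resonances and pullbacks, and constructs coordinates on long orbit segments. Section \ref{uc} proves that a resonant state is determined by its germ on one stable leaf. This is the only place where nondegeneracy enters. Theorems \ref{thm:main} and \ref{thm:product} are proved in Section \ref{proof}. Section \ref{app} contains the examples, the counterexamples and the application to generic simplicity.

\section{Geometric Setup}\label{setup}

We recall the spectral theory in Section \ref{setup.1} and a continuity property of pullbacks in Section \ref{setup.2}. Section \ref{setup.3} introduces the coordinates used in all later proofs. From Section \ref{setup.3} to the end of Section \ref{proof}, $K$ is transitive and nondegenerate.

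\subsection{Resonances and Resonant States}\label{setup.1}

By \cite[Section~2.2]{SW} we may modify the system away from $K$ so that it is an open hyperbolic system in the sense of \cite{DG}. Then $\M$ is closed and $K$ has an open neighborhood $\U$ such that $\U$ and $\overline\U$ are convex: they contain every orbit segment whose endpoints they contain. Moreover
\[
K=\Gamma_+\cap\Gamma_-,\qquad\Gamma_\pm:=\bigcap_{\pm t\ge0}\varphi_t(\overline\U).
\]
In particular $K$ is locally maximal. Our reference for the standard theory of such sets is \cite{FH}. We fix a smooth density on $\M$. Pairings are bilinear, and a star on an operator denotes its transpose.

By \cite[Theorems~1 and~2]{DG}, the operator $\mathbf R(\lambda)=\mathbf 1_\U(\X+\lambda)^{-1}\mathbf 1_\U$ continues meromorphically to $\C$, with polar part $\sum_{k<J(\lambda_0)}(-\X-\lambda_0)^k\Pi_{\lambda_0}(\lambda-\lambda_0)^{-k-1}$ at $\lambda_0$. The operator $\Pi_{\lambda_0}$ has finite rank and commutes with $\X$. The operators $\X+\lambda_0$ on $V_+(\lambda_0)$ and $\X^*+\lambda_0$ on $V_-(\lambda_0)$ are nilpotent of index $J(\lambda_0)$. Finally
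\begin{equation}\label{eq:states}
\supp u\subseteq\Gamma_\pm,\qquad\WF(u)\subseteq E_\pm^*\qquad\text{for }u\in V_\pm(\lambda_0).
\end{equation}
Here $E_\pm^*$ are continuous subbundles of $T^*\M$ over $\Gamma_\pm$. Over $K$, the bundle $E_+^*$ is the annihilator of $\R X\oplus E_u$ and $E_-^*$ is that of $\R X\oplus E_s$. Replacing $(X,\E,\X)$ by $(-X,\E^*,\X^*)$ exchanges the roles of $V_+$ and $V_-$.

Let $V$ be a finite sum of spaces $V_+(\lambda_0)$, and let $\mathsf X\in\End V$ be the restriction of $\X$. Integrating along orbits and using convexity gives the transport equation
\begin{equation}\label{eq:transport}
u\circ\varphi_t=\alpha_{\cdot,t}\,(e^{t\mathsf X}u)\quad\text{on }\U\cap\varphi_{-t}(\U),\qquad u\in V.
\end{equation}

Let us explain why \eqref{eq:polar} holds for all $F$. For a cutoff $\chi\in C_c^\infty(\U)$ equal to $1$ near $K$ and small $t_0>0$, the identity
\[
Z_F^\X(\lambda)=\tr^\flat\big(\chi e^{-t_0(\X+\lambda)}\mathbf R(\lambda)\chi F\big)
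\]
is proved for scalar weights in \cite[Sections~3 and~4]{SW}, together with the fact that the flat trace may be applied to the Laurent expansion term by term. The weight enters that proof only as a smooth factor of the Schwartz kernel. For general $F$ the one change is that the fiber trace $f\tr\alpha$ in the local trace formula becomes $\tr(\alpha F)$. Since $\chi(1-e^{-t_0(\X+\lambda)})\mathbf R(\lambda)\chi=\int_0^{t_0}\chi e^{-t(\X+\lambda)}\chi\,dt$ is entire, \eqref{eq:polar} follows.

Let $W_{\lambda_0,k}\in V_+(\lambda_0)\otimes V_-(\lambda_0)$ be the Schwartz kernel of $(-\X-\lambda_0)^k\Pi_{\lambda_0}$. The map $\m$ is restriction to the diagonal, so the definition of the flat trace gives
\begin{equation}\label{eq:TW}
\T_{\lambda_0,k}=\m(W_{\lambda_0,k}).
\end{equation}
The kernels $W_{\lambda_0,k}$ with $0\le k<J(\lambda_0)$ are linearly independent, as the nonzero powers of a nilpotent operator always are.

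\subsection{Families of Pullbacks}\label{setup.2}

A smooth map $\iota$ is \emph{admissible} for a distribution $w$ if $d\iota^T$ annihilates no element of $\WF(w)$. Then $\iota^*w$ is defined \cite[Theorem~8.2.4]{Hor}. Bundles are locally trivialized in what follows.

\begin{lemma}[Dependence on the Map]\label{lem:pull}
Let the test functions $\psi$ be supported in a fixed compact set.
\begin{enumerate}
\item If $\iota_n\to\iota$ in $C^\infty$ and $\iota$ is admissible, then $\iota_n$ is admissible near this set for large $n$, and $\langle\iota_n^*w,\psi\rangle\to\langle\iota^*w,\psi\rangle$.
\item For $\iota$ in a $C^\infty$-compact set of admissible maps, $|\langle\iota^*w,\psi\rangle|\le C\|\psi\|_{C^N}$ with uniform $C$ and $N$.
\item If an admissible map depends smoothly on parameters, then so does $\langle\iota^*w,\psi\rangle$, and its derivatives are given by the chain rule.
\end{enumerate}
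\end{lemma}

\begin{proof}
After localization, $w$ has compact support in $\R^d$, and $\widehat w$ decays rapidly outside a closed cone on which $|d\iota^T\zeta|\ge|\zeta|/C$. As in the proof of \cite[Theorem~8.2.4]{Hor},
\[
\langle\iota^*w,\psi\rangle=(2\pi)^{-d}\int\widehat w(\zeta)\int e^{i\langle\iota(y),\zeta\rangle}\psi(y)\,dy\,d\zeta .
\]
On the cone the inner integral is $O(\langle\zeta\rangle^{-N}\|\psi\|_{C^N})$ for every $N$, by nonstationary phase. This is uniform over maps which are $C^1$-close to $\iota$ and bounded in $C^{N+1}$. Compactness gives (2), and dominated convergence gives (1) and (3).
\end{proof}

By (3), Taylor's formula with integral remainder holds along any smooth path of admissible maps. Derivatives of $w$ have no larger wavefront set than $w$, so (2) estimates the remainder.

We also use two elementary estimates. The first is the interpolation inequality $\|h\|_{C^N}\le C\|h\|_{C^0}^{1-N/m}\|h\|_{C^m}^{N/m}$ on a ball. The second follows from the Leibniz rule. If matrix valued functions $a_j$ range over a bounded subset of $C^\infty$, then
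\begin{equation}\label{eq:leibniz}
\|a_1\cdots a_n\|_{C^N}\le C_N\,n^NC^n,\qquad\text{with $C$ independent of $N$.}
\end{equation}

\subsection{Coordinates on Long Orbit Segments}\label{setup.3}

Choose continuous Euclidean norms on $E_s$ and $E_u$, and $\nu>0$, such that $d\varphi_t|_{E_s}$ and $d\varphi_{-t}|_{E_u}$ have norm at most $e^{-\nu t}$ for all $t\ge0$. The local manifolds $W^u(z)$ and $W^s(z)$ of $z\in K$ are parametrized by $\exp_z(x+h_z^u(x))$, $x\in E_u(z)$, and $\exp_z(y+h_z^s(y))$, $y\in E_s(z)$. The maps $h_z^u,h_z^s$ vanish to second order at $0$ and depend continuously on $z$ in $C^\infty$. Define charts
\[
\kappa_z(x,y,s):=\varphi_s\big(\exp_z(x+h_z^u(x)+y+h_z^s(y))\big).
\]
We identify $E_u(z)$, $E_s(z)$ and $\E_z$ with Euclidean spaces by orthonormal bases, and trivialize $\kappa_z^*\E$ by radial transport for a fixed connection. These charts and trivializations form a $C^\infty$-compact family. We write $u_z:=\kappa_z^*u$.

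Let $B^u,B^s$ be the closed balls of a small radius $r$ in the variables $x,y$, and put $\mathcal B:=B^u\times B^s\times[-r,r]$. All maps below are smooth on neighborhoods of these sets, and test functions are supported in them. By continuity of $E_\pm^*$, on a uniform neighborhood of the origin of each chart,
\begin{equation}\label{eq:cones}
E_+^*\subseteq\{|x^*|+|s^*|\le|y^*|\},\qquad E_-^*\subseteq\{|y^*|+|s^*|\le|x^*|\},
\end{equation}
where $x^*,y^*,s^*$ are the dual variables. Hence $y\mapsto\kappa_z(g(y),y,s)$ is admissible for all resonant states if $g:B^s\to B^u$ satisfies $|dg|\le1/2$.

Fix $T>0$ and set $c:=\nu T/3$ and $z_j:=\varphi_{jT}(z)$. In the charts at $z$ and $z_1$ the map $\varphi_T$ has the form
\[
(x,y,s)\longmapsto\big(G_z(x,y),\,s+\sigma_z(x,y)\big).
\]
The strong leaves are invariant, so $G_z$ preserves $\{x=0\}$ and $\{y=0\}$, and $\sigma_z$ vanishes on both sets. We parametrize an orbit segment by its final unstable and its initial stable coordinate. This device goes back to Shilnikov \cite{Shi}; compare the pinning coordinates of Rugh \cite{Rugh}.

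\begin{lemma}[Orbit Segments]\label{lem:segments}
For every sufficiently small $r$ there are $\delta>0$ and constants $C_N$ such that the following holds for all $z\in K$ and $n\ge1$.
\begin{enumerate}
\item For $(x,y)\in B^u\times B^s$ there is a unique sequence $(x_{n,j},y_{n,j})_{0\le j\le n}$ in $B^u\times B^s$ with $G_{z_j}(x_{n,j},y_{n,j})=(x_{n,j+1},y_{n,j+1})$, $x_{n,n}=x$ and $y_{n,0}=y$.
\item Put $s_{n,j}:=\sum_{i<j}\sigma_{z_i}(x_{n,i},y_{n,i})$. As functions of $(x,y)$,
\[
\|x_{n,j}\|_{C^N}\le C_Ne^{-c(n-j)},\quad\|y_{n,j}\|_{C^N}\le C_Ne^{-cj},\quad\|s_{n,j}\|_{C^N}\le C_Nne^{-cn}.
\]
\item The maps $\iota_{n,j}(x,y,s):=\kappa_{z_j}(x_{n,j},y_{n,j},s+s_{n,j})$ embed $\mathcal B$ into an $O(r)$-neighborhood of $z_j$, and $\iota_{n,j}=\varphi_{jT}\circ\iota_{n,0}$. The interior of $\iota_{n,0}(\mathcal B)$ contains every $w$ with $d(\varphi_{jT}(w),z_j)\le\delta$ for $0\le j\le n$.
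\end{enumerate}
\end{lemma}

\begin{proof}
By the implicit function theorem, the relation $G_z(x,y)=(x',y')$ between points of $B^u\times B^s$ is equivalent to $(x,y')=\Phi_z(x',y)$, where $\Phi_z=(\Phi_z^u,\Phi_z^s)$ is bounded in $C^\infty$. We have $\Phi_z^u(0,y)=0$ and $\Phi_z^s(x',0)=0$. In the norm $\max(|x|,|y|)$ we have $\|d\Phi_z(0)\|\le e^{-3c}$, so $\|d\Phi_z\|\le e^{-2c}$ for small $r$. The sequences in (1) are the solutions of
\[
(x_j,y_{j+1})=\Phi_{z_j}(x_{j+1},y_j),\qquad0\le j<n,\qquad x_n=x,\quad y_0=y.
\]
This is a fixed point equation for a contraction of $(B^u\times B^s)^n$ in the supremum norm, which proves (1). Each component depends on two entries only. Hence all derivatives of the contraction, and therefore of its fixed point, are bounded independently of $n$ and $z$.

Next, $|x_j|\le e^{-2c}|x_{j+1}|$ and $|y_{j+1}|\le e^{-2c}|y_j|$. Thus $|x_{n,j}|\le re^{-2c(n-j)}$ and $|y_{n,j}|\le re^{-2cj}$. Since $|\sigma_z(x,y)|\le C|x||y|$, each summand of $s_{n,j}$ is $O(r^2e^{-2cn})$. Interpolation gives (2).

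In (3), one recovers $(y,s)$ from the coordinates of $w=\iota_{n,0}(x,y,s)$ and $x$ from those of $\varphi_{nT}(w)$. So $\iota_{n,0}$ has a smooth left inverse. The last assertion follows from uniqueness in (1).
\end{proof}

\section{Unique Continuation from a Stable Leaf}\label{uc}

This section is devoted to the following statement.

\begin{prop}[Unique Continuation]\label{prop:uc}
Let $u\in V_+(\lambda_0)$ satisfy $(\X+\lambda_0)u=0$, and let $q\in K$ be periodic. If the restriction of $u$ to a neighborhood of $q$ in $W^s(q)$ vanishes, then $u=0$.
\end{prop}

For Anosov flows this is contained in \cite[Corollary~1.5]{LP}, with the opposite time convention. In an open system the stable leaves through $K$ need not fill an open set, so we also have to control the derivatives of $u$ transversal to them. We spread the vanishing to all leaves (Section \ref{uc.1}), improve it to vanishing of infinite order (Section \ref{uc.2}), and then conclude (Section \ref{uc.3}). Throughout, $u$ is as in the proposition, so that $e^{t\mathsf X}u=e^{-\lambda_0t}u$ in \eqref{eq:transport}.

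\subsection{Propagation to All Leaves}\label{uc.1}

Put $L_z:=\kappa_z(\{0\}\times\mathring B^s\times\{0\})\subseteq W^s(z)$. We say that $u$ \emph{vanishes to order $k$} on an open piece $L\subseteq\U$ of a stable leaf if $(Pu)|_L=0$ for all differential operators $P$ of order less than $k$.

\begin{lemma}[Propagation of Vanishing]\label{lem:spread}
If $u$ vanishes to order $k$ on a neighborhood of a periodic point in its stable leaf, then it vanishes to order $k$ on $\varphi_s(L_z)$ for all $z\in K$ and $|s|\le r$.
\end{lemma}

\begin{proof}
By \eqref{eq:transport}, vanishing to order $k$ on $L$ and on $\varphi_t(L)$ are equivalent when both lie in $\U$. If $z\in K$ lies on the weak stable manifold of the periodic point, then $\varphi_t(L_z)$ is contained in the given neighborhood for a suitable $t$. Such $z$ are dense in $K$, by transitivity and the local product structure. Lemma \ref{lem:pull}(1), applied to $Pu$, extends the conclusion to all $z$.
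\end{proof}

\subsection{Vanishing to Infinite Order}\label{uc.2}

Nondegeneracy is used through the next lemma.

\begin{lemma}[Approximate Orbits of a Contraction]\label{lem:contraction}
Let $B$ be a closed ball around $0$, and let $S:B\to B$ be smooth with $S(0)=0$ and $\|S^n\|_{C^m}\le C_me^{-cn}$ for all $m,n$. Let $A\subseteq B$ be such that every smooth function vanishing on $A$ has zero Taylor series at $0$. Suppose that $\theta>0$ and $h_n\in C^\infty(B)$ satisfy
\[
\|h_{n+1}-h_n\circ S\|_{C^m}=O(e^{-\theta n})\ \text{ for each }m,\qquad h_n(a)=O(e^{-\theta n})\ \text{ for each }a\in A.
\]
Then $\|h_n\|_{C^0}=O(\rho^n)$ for every $\rho>e^{-\theta}$.
\end{lemma}

\begin{proof}
Take $m>\theta/c$ and consider $\mathcal Lh:=h\circ S$ on $C^m(B)$. Let $I_m$ be the invariant subspace of functions whose derivatives of order less than $m$ vanish at $0$. A derivative of $h\circ S^n$ is a sum of terms $(\partial^\beta h)\circ S^n$ multiplied by $|\beta|$ derivatives of $S^n$. For $h\in I_m$ each such term is $O(e^{-c(m-|\beta|)n}e^{-c|\beta|n}\|h\|_{C^m})$. So $\mathcal L|_{I_m}$ has spectral radius at most $e^{-cm}<\rho$.

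Since $I_m$ has finite codimension, the spectrum of $\mathcal L$ outside the disc of radius $e^{-cm}$ consists of finitely many eigenvalues. After decreasing $\rho$, none has modulus $\rho$. Let $P$ be the spectral projection for the eigenvalues of modulus greater than $\rho$, and let $E$ be its range. The quotient map sends $E$ isomorphically onto the corresponding spectral subspace of the jet space $C^m(B)/I_m$. In particular $E\cap I_m=0$. Increasing $m$ can only shrink $E$, and it adds to the jet space only eigenvalues of modulus at most $e^{-cm}$. Thus $E$ does not change, and $E\subseteq C^\infty(B)$.

Put $e_n:=h_{n+1}-\mathcal Lh_n$ and $h:=Ph_0+\sum_{j\ge0}(\mathcal L|_E)^{-j-1}Pe_j\in E$. Then
\[
h_n-\mathcal L^nh=\mathcal L^n(1-P)h_0+\sum_{j<n}\mathcal L^{n-1-j}(1-P)e_j-\sum_{j\ge n}(\mathcal L|_E)^{n-1-j}Pe_j=O(\rho^n)
\]
in $C^m$. For $a\in A$ the sequence $(\mathcal L^nh)(a)$ is therefore $O(\rho^n)$. It is also an exponential polynomial in $n$ whose bases have modulus greater than $\rho$, so it vanishes identically. Hence $h|_A=0$. By assumption $h\in I_m$, and so $h=0$.
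\end{proof}

\begin{lemma}[Infinite Order Vanishing]\label{lem:flat}
Let $p$ be as in Definition \ref{def:nd}. Then $u$ vanishes to every order on $L_p$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:segments} with $z=p$ and $T$ the period of $p$, and abbreviate $\xi_n:=x_{n,0}$. For large $n$ and a test function $\psi$ on $B^s$ put
\[
U_n(x,y):=u_p(\xi_n(x,y),y,0),\qquad h_n^\psi(x):=\langle U_n(x,\cdot),\psi\rangle .
\]
By Lemma \ref{lem:pull} the sequence $h_n^\psi$ is bounded in $C^\infty(B^u)$. We claim that for every $\theta\ge0$
\begin{equation}\label{eq:claim}
\|h_n^\psi\|_{C^0}=O(e^{-\theta n})\qquad\text{for all }\psi .
\end{equation}
This is true for $\theta=0$. We assume it for some $\theta$ and prove it for $\theta+c/2$. Let $\eps:=c/8$.

\emph{Step 1: Changing the graph.} By interpolation and the uniform boundedness principle, for each $m$ there are $C$ and $N$ with
\begin{equation}\label{eq:uniform}
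\|h_n^\psi\|_{C^m}\le Ce^{-(\theta-\eps)n}\|\psi\|_{C^N}.
\end{equation}
Suppose that $a\in B^u$ and $\zeta_n:B^s\to B^u$ satisfy $\|\zeta_n-a\|_{C^N}\le C_Ne^{-cn}$ for all $N$. Taylor's formula in the first argument of $U_n$ gives, for large $n$,
\[
\langle U_n(\zeta_n(y),y),\psi\rangle=\sum_{|\beta|<M}\frac1{\beta!}\big(\partial^\beta h_n^{(\zeta_n-a)^\beta\psi}\big)(a)+O(e^{-cMn}).
\]
Here the remainder is bounded by Lemma \ref{lem:pull}(2), because the graphs of the functions $y\mapsto\xi_n(a+t(\zeta_n(y)-a),y)$, $0\le t\le1$, lie in a compact admissible family. Take $M$ large and apply \eqref{eq:uniform} to the terms with $\beta\ne0$. This yields
\begin{equation}\label{eq:graph}
\langle U_n(\zeta_n(y),y),\psi\rangle=h_n^\psi(a)+O(e^{-(\theta+c-\eps)n}),
\end{equation}
uniformly in $a$ and $\zeta_n$ for given constants $C_N$.

\emph{Step 2: A recursion.} Let $S:=\xi_1(\cdot,0)$, so that $S^n=\xi_n(\cdot,0)$. Uniqueness in Lemma \ref{lem:segments}(1) gives
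\[
\xi_{n+1}(x,y)=\xi_n(x_{n+1,n}(x,y),y),\qquad x_{n+1,n}(x,y)=\xi_1(x,y_{n+1,n}(x,y)).
\]
By the second identity, \eqref{eq:graph} applies to $\zeta_n=x_{n+1,n}(x,\cdot)$ and $a=S(x)$, uniformly in $x$. By the first, its left-hand side is $h_{n+1}^\psi(x)$. After another interpolation we obtain, for every $m$,
\[
\|h_{n+1}^\psi-h_n^\psi\circ S\|_{C^m}=O(e^{-(\theta+c-2\eps)n}).
\]

\emph{Step 3: Values on $K$.} Let $A:=\{a\in\mathring B^u:\kappa_p(a,0,0)\in K\}$ and fix $a\in A$. The weak stable manifold of $\kappa_p(a,0,0)$ is flow invariant and transversal to $W^u(p)$. Near this point it therefore has the form $\{x=g(y)\}$ with $g(0)=a$. By Lemma \ref{lem:spread} with $k=1$, the restriction of $u$ to it vanishes there.

The function $g\circ y_{n,n}-a$ is $O(e^{-cn})$ in every $C^N$. For large $n$ the equation $\zeta=g(y_{n,n}(\zeta,y))$ thus has a smooth solution $\zeta=\zeta_n(y)$ on $B^s$, with $\|\zeta_n-a\|_{C^N}=O(e^{-cn})$. The map $\varphi_{nT}$ sends the points $\iota_{n,0}(\zeta_n(y),y,0)$ into $\{x=g(y)\}$, at distance $o(1)$ from $\kappa_p(a,0,0)$. So $U_n(\zeta_n(y),y)=0$ by \eqref{eq:transport}, and \eqref{eq:graph} gives $h_n^\psi(a)=O(e^{-(\theta+c-\eps)n})$.

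By nondegeneracy, Lemma \ref{lem:contraction} applies with the exponent $\theta+c-2\eps>\theta+c/2$. This completes the induction. Hence \eqref{eq:claim} and \eqref{eq:uniform} hold for all $\theta$.

\emph{Step 4: Transversal derivatives.} Suppose that $\partial_x^\beta u_p(0,\cdot,0)=0$ for $|\beta|<k$. Put $H_n(y):=\partial_x\xi_n(0,y)$. Since $\xi_n(0,y)=0$, the chain rule gives
\[
\partial_x^ku_p(0,y,0)=\partial_x^kU_n(0,y)\circ\big(H_n(y)^{-1}\big)^{\otimes k}.
\]
As $G_p$ preserves $\{x=0\}$, its differential there is block triangular. So $H_n(y)^{-1}$ is the product of the $n$ blocks $\partial x'/\partial x$ of $dG_p$ at the points $(0,y_{n,j}(0,y))$. These factors are bounded in $C^\infty$. Now \eqref{eq:leibniz} and \eqref{eq:uniform} give
\[
|\langle\partial_x^ku_p(0,\cdot,0),\psi\rangle|\le C_{\theta,k,\psi}\,n^{N}C^{kn}e^{-(\theta-\eps)n},
\]
where $N$ depends on $\theta$ but $C$ does not. For large $\theta$ the right-hand side tends to zero. By induction all $x$-derivatives vanish on $L_p$. The $y$-derivatives are tangential, and the $s$-derivatives are determined by $(\X+\lambda_0)u=0$.
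\end{proof}

\subsection{Conclusion of the Argument}\label{uc.3}

It remains to pass from the leaves to open sets. We decompose a test function along backward iterates of nearly stable discs, in the spirit of Gou\"ezel and Liverani \cite{GL}.

\begin{proof}[Proof of Proposition \ref{prop:uc}]
Use Lemma \ref{lem:segments} with $T=1$. By Lemmas \ref{lem:flat} and \ref{lem:spread}, $\partial_x^\beta u_z(0,\cdot,s)=0$ for all $\beta$, $z$ and $s$. We have $\iota_{n,0}^*u=u_z(x_{n,0}(x,y),y,s)$. For fixed $(x,s)$, expand in the first argument of $u_z$ up to order $M$. Only the remainder survives, so Lemmas \ref{lem:pull}(2) and \ref{lem:segments}(2) give
\begin{equation}\label{eq:small}
|\langle\iota_{n,0}^*u,\Psi\rangle|\le C_Me^{-cMn}\|\Psi\|_{C^{N(M)}}
\end{equation}
for test functions $\Psi$ on $\mathcal B$ and large $n$, uniformly in $z$.

The compact sets $\varphi_{-t}(\Gamma_+)$ decrease to $K$ as $t\to\infty$. By the in-phase theorem for locally maximal hyperbolic sets \cite[Section~5.3]{FH}, there is thus a $t_1>0$ such that every $w\in\varphi_{-t_1}(\Gamma_+)$ admits a $z'\in K$ with $d(\varphi_{-t}(w),\varphi_{-t}(z'))\le\delta/2$ for all $t\ge0$. Put $\U':=\U\cap\varphi_{-t_1}(\U)$. By convexity, $\Gamma_+\cap\U'\subseteq\varphi_{-t_1}(\Gamma_+)$.

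Let $\phi\in C_c^\infty(\U',\E^*)$, and let $\chi_1,\dots,\chi_I$ be a partition of unity on $\M$ with supports of diameter less than $\delta/2$. Then $\phi$ is the sum of the $I^{n+1}$ sections
\[
\phi_{\mathbf i}:=\phi\prod_{j=0}^n\chi_{i_j}\circ\varphi_{j-n}.
\]
Suppose $\langle u,\phi_{\mathbf i}\rangle\ne0$. By \eqref{eq:states}, $\supp\phi_{\mathbf i}$ contains a point $w\in\Gamma_+$. Take $z'$ as above and $z:=\varphi_{-n}(z')$. By Lemma \ref{lem:segments}(3), $\supp\phi_{\mathbf i}$ lies in the interior of $\iota_{n,n}(\mathcal B)$. A change of variables and \eqref{eq:transport} give $\langle u,\phi_{\mathbf i}\rangle=\langle\iota_{n,0}^*u,\Psi\rangle$. Here $\Psi$ is the product of $\phi\circ\iota_{n,n}$, the Jacobian of $\iota_{n,n}$, the functions $\chi_{i_j}\circ\iota_{n,j}$, and the transposes of the $n$ matrices $e^{-\lambda_0}\alpha_{\iota_{n,j},1}$. All these factors are bounded in $C^\infty$. By \eqref{eq:leibniz} and \eqref{eq:small},
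\[
|\langle u,\phi\rangle|\le C_M\,I^{n+1}n^{N(M)}C^ne^{-cMn},
\]
with $C$ independent of $M$. Choose $M$ with $e^{cM}>IC$ and let $n\to\infty$. This shows $u=0$ on $\U'$. The backward orbit of every point of $\Gamma_+$ enters $\U'$, so $u=0$ by \eqref{eq:states} and \eqref{eq:transport}.
\end{proof}

\section{Proof of the Main Theorems}\label{proof}

In Section \ref{proof.1} we study products near a closed orbit and prove Theorem \ref{thm:product}. The same argument bounds their order as distributions from below. Section \ref{proof.2} deduces Theorem \ref{thm:main}.

\subsection{Products near a Closed Orbit}\label{proof.1}

Let $\Lambda_\pm$ be finite sets of resonances and $V_\pm:=\bigoplus_{\lambda\in\Lambda_\pm}V_\pm(\lambda)$. We call a periodic point $q\in K$ \emph{separating} if it has a period $T$ such that $\lambda\mapsto e^{\lambda T}$ is injective on $\Lambda_+$ and on $\Lambda_-$.

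\begin{lemma}[Separating Orbits]\label{lem:separating}
Separating points are dense in $K$ if $\Lambda_+$ and $\Lambda_-$ are singletons, or if $K$ is mixing.
\end{lemma}

\begin{proof}
The first case is the density of periodic points. In general the excluded periods lie in a finite union of sets $\tau_i\mathbb Z$ with $\tau_i>0$. If $2\eps\sum_i\tau_i^{-1}<1$, there are arbitrarily large $t$ at distance more than $\eps$ from this union. If $K$ is mixing, then for every large $t$ some orbit segment of length $t$ begins and ends in a given small ball of $K$. The closing lemma \cite[(2.4)]{Bow} provides a nearby periodic point with a period within $\eps$ of $t$.
\end{proof}

\begin{prop}[Lower Bound for Products]\label{prop:lower}
Let $q$ be separating and $0\ne W\in V_+\otimes V_-$.
\begin{enumerate}
\item The point $q$ belongs to $\supp\m(W)$.
\item If $\m(W)$ has order at most $N$ near $q$, and $W$ has a nonzero component in $V_+(\lambda)\otimes V_-$, then $\re\lambda\ge-C_*(N+1)$. The constant $C_*$ depends only on the system.
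\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be a separating period and $\mathsf X:=\X|_{V_+}$. Let $V_0\subseteq V_+$ consist of the states whose restriction to $W^s(q)$ vanishes near $q$. By \eqref{eq:transport}, $V_0$ is invariant under $e^{T\mathsf X}$. Since $q$ is separating, $\mathsf X$ is a polynomial in $e^{T\mathsf X}$. So if $V_0\neq0$, it contains an eigenvector of $\mathsf X$, contradicting Proposition \ref{prop:uc}. Thus $u\mapsto u_q(0,\cdot,0)$ is injective on $V_+$. By time reversal, $v\mapsto v_q(\cdot,0,0)$ is injective on $V_-$.

Apply Lemma \ref{lem:segments} with $z=q$ and an arbitrarily small $r$. The maps $\iota_n:=(\iota_{n,0},\iota_{n,n}):\mathcal B\to\U\times\U$ converge in $C^\infty$ to
\[
\iota_\infty(x,y,s):=\big(\kappa_q(0,y,s),\,\kappa_q(x,0,s)\big).
\]
Elements of $V_+\otimes V_-$ are distributions on $\U\times\U$ with wavefront set in $E_+^*\times E_-^*$. By \eqref{eq:cones}, both $\iota_\infty$ and its restriction to $\{s=0\}$ are admissible for them. The latter pulls $u\otimes v$ back to $u_q(0,y,0)\otimes v_q(x,0,0)$. This is a tensor product in separate variables, so the first paragraph shows that $\iota_\infty^*$ is injective on $V_+\otimes V_-$.

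Put $W_n:=(e^{nT\mathsf X}\otimes\mathrm{id})W$ and $\alpha_n:=\alpha_{\iota_{n,0},nT}$. Applying \eqref{eq:transport} to the first factor only, we find
\begin{equation}\label{eq:key}
\iota_{n,n}^*\,\m(W)=(\alpha_n\otimes\mathrm{id})\,\iota_n^*W_n .
\end{equation}
Fix a norm on the finite dimensional space $V_+\otimes V_-$. Along a subsequence, $W_n/|W_n|$ converges to some $W_\infty\ne0$. Choose a test function $\psi$ in the interior of $\mathcal B$ with $\langle\iota_\infty^*W_\infty,\psi\rangle=2$, and define
\[
F_n:=|\operatorname{Jac}\iota_{n,n}^{-1}|\cdot\big((\alpha_n^{-1}\otimes\mathrm{id})^*\psi\big)\circ\iota_{n,n}^{-1}.
\]
By \eqref{eq:key} and Lemma \ref{lem:pull}(1), for large $n$ in the subsequence,
\begin{equation}\label{eq:lower}
|\langle\m(W),F_n\rangle|=|\langle\iota_n^*W_n,\psi\rangle|\ge|W_n|>0.
\end{equation}
The $F_n$ are supported within distance $O(r)$ of $q$. This proves (1).

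For (2), recall that $\iota_{n,n}^{-1}(w)$ consists of coordinates of $w$ and of $\varphi_{-nT}(w)$, and note that $\alpha_n^{-1}\circ\iota_{n,n}^{-1}=\alpha_{\cdot,-nT}$. The chain rule gives $\|\varphi_{-t}\|_{C^k}\le C_ke^{Ckt}$ and $\|\alpha_{\cdot,-t}\|_{C^k}\le C_ke^{C(k+1)t}$ for $t\ge0$, where $C$ depends only on the system. Hence
\[
\|F_n\|_{C^N}=O\big(e^{C_*(N+1)nT}\big),
\]
with $C_*$ independent of $q$, $T$, $W$ and $N$. On the other hand, the component of $W_n$ in $V_+(\lambda)\otimes V_-$ is $e^{-\lambda nT}$ times a nonzero polynomial in $n$. So $|W_n|\ge c'e^{-nT\re\lambda}$ for some $c'>0$ and all large $n$. Comparing the growth rates in \eqref{eq:lower} proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By \eqref{eq:states}, $\supp\m(W)$ is a closed subset of $K$. It is dense in $K$ by Lemma \ref{lem:separating} and Proposition \ref{prop:lower}(1).
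\end{proof}

\subsection{Prescribing Polar Parts}\label{proof.2}

We use Eidelheit's theorem \cite[Theorem~26.27]{MV}. Let $(\ell_j)_{j\in\mathbb N}$ be linearly independent continuous functionals on a Fr\'echet space. Suppose that for every continuous seminorm, the elements of $\operatorname{span}\{\ell_j\}$ which are bounded with respect to it form a finite dimensional space. Then the system $\ell_j(F)=c_j$, $j\in\mathbb N$, is solvable for every sequence $(c_j)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from \eqref{eq:TW} and Theorem \ref{thm:product}. By (1), the kernel of $\T_{\lambda_0,J(\lambda_0)-1}$ in $\F_Q$ is a closed hyperplane. There are countably many resonances, so \eqref{eq:polar} gives (2).

Now let $K$ be mixing. A nontrivial finite combination $\ell=\sum b_{\lambda,k}\T_{\lambda,k}$ equals $\m(W)$ with $W=\sum b_{\lambda,k}W_{\lambda,k}$. The component of $W$ at $\lambda$ is nonzero as soon as one $b_{\lambda,k}$ is nonzero. By Lemma \ref{lem:separating}, the interior of $Q$ contains a separating point for the resonances that occur. Proposition \ref{prop:lower}(1) shows that $\ell\ne0$ on $\F_Q$. So the $\T_{\lambda,k}$ are linearly independent on $\F_Q$, and every finite set is free.

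If moreover $|\ell(F)|\le C\|F\|_{C^N}$ on $\F_Q$, then by Proposition \ref{prop:lower}(2) only resonances with $\re\lambda\ge-C_*(N+1)$ occur in $\ell$. Suppose that $\Lambda$ is finite in each right half-plane. Then the functionals $\T_{\lambda,k}$ with $\lambda\in\Lambda$ satisfy the hypothesis of Eidelheit's theorem, and $\Lambda$ is free.

Conversely, suppose that $\Lambda$ contains infinitely many distinct $\lambda_j$ with $\re\lambda_j>-R$. The anisotropic Sobolev spaces on which \cite{DG} continues the resolvent to this half-plane have an order that depends only on $R$. Hence there is one $N$ with $V_\pm(\lambda_j)\subseteq H^{-N}_{\mathrm{loc}}$ for all $j$. Let $u$ and $v$ be a resonant and a co-resonant state at $\lambda_j$, cut off to a small chart in $\R^d$ around a point of $K$. Their Fourier transforms are $O(\langle\zeta\rangle^N)$, and they decay rapidly outside two symmetric closed cones which meet only at $0$. With $N':=2N+2d+1$ it follows that
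\[
\iint|\widehat u(\zeta)|\,|\widehat v(\zeta')|\,\langle\zeta+\zeta'\rangle^{-N'}\,d\zeta\,d\zeta'<\infty .
\]
Indeed, $|\zeta+\zeta'|$ is comparable to $|\zeta|+|\zeta'|$ if both variables lie in their cones, and otherwise one uses the rapid decay and Peetre's inequality. Thus there are $C_j>0$ with $|\T_{\lambda_j,0}(F)|\le C_j\|F\|_{C^{N'}}$, where $N'$ does not depend on $j$. No weight has the residue $jC_j$ at $\lambda_j$ for all $j$, so $\Lambda$ is not free.
\end{proof}

\section{Examples and an Application to Multiplicities}\label{app}

We verify nondegeneracy for the standard examples (Section \ref{app.1}), show that the hypotheses of Theorem \ref{thm:main} cannot be omitted (Section \ref{app.2}), and prove generic simplicity of resonances (Section \ref{app.3}).

\subsection{Nondegenerate Systems}\label{app.1}

\begin{lemma}[Criteria for Nondegeneracy]\label{lem:examples}
The set $K$ is nondegenerate in each of the following cases.
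\begin{enumerate}
\item $\varphi_t$ is an Anosov flow on a closed manifold.
\item $\dim\M=3$, and $K$ is transitive and not a single closed orbit.
\item $\varphi_t$ is the geodesic flow of a convex cocompact hyperbolic manifold $\Gamma\backslash\mathbb H^{n+1}$, with $\Gamma\subseteq\mathrm{SO}_0(n+1,1)$ Zariski dense.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $K$ contains the leaves. In case (2), a periodic point $p$ is isolated neither in $K\cap W^u(p)$ nor in $K\cap W^s(p)$. Otherwise, by the local product structure, its orbit would be an attractor or a repeller in $K$, contrary to transitivity. So both leaves are curves, and a smooth function of one variable has zero Taylor series at an accumulation point of its zeros.

In case (3), lift a closed geodesic to the axis with endpoints $0$ and $\infty$. The endpoint map identifies the relevant leaf with $\R^n$, and its intersection with $K$ with the limit set minus $\infty$. This set is invariant under a map $x\mapsto\rho Ox$ with $0<\rho<1$ and $O$ orthogonal. Suppose that $h$ vanishes on it near $0$ and has a lowest Taylor term $P\ne0$, of degree $k$. Along a sequence $j\to\infty$ with $O^j\to\mathrm{id}$ we get $P(a)=\lim\rho^{-kj}h(\rho^jO^ja)=0$ for every limit point $a\ne\infty$. The Zariski closure of the limit set is then a proper $\Gamma$-invariant algebraic subset of the sphere. This contradicts Zariski density.
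\end{proof}

\begin{remark}
Geodesic flows of compact locally symmetric spaces of rank one are mixing Anosov flows. So Theorem \ref{thm:main} applies to the sums of Patterson-Sullivan distributions which appear as residues in \cite[Section~5]{SW}. The sums belonging to distinct eigenvalues are linearly independent on every nonempty open set.
\end{remark}

\subsection{Counterexamples}\label{app.2}

A disjoint union of two systems shows that transitivity is needed. Part (3) of Theorem \ref{thm:main} needs mixing, because for a suspension flow with roof function $1$ every $Z_F^\X$ is $2\pi i$-periodic. The remaining hypotheses are less obvious.

Let $\varphi_t$ be the geodesic flow of a compact hyperbolic surface. It acts on $\mathcal N=\Gamma\backslash\mathrm{PSL}_2(\R)$ by right multiplication with $\operatorname{diag}(e^{t/2},e^{-t/2})$. By \cite{DFG}, the non-real resonances of $X$ have real part in $-\frac12-\mathbb N_0$. Hence
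\begin{equation}\label{eq:holo}
Z_f^X\text{ is holomorphic at all non-real points with integer real part.}
\end{equation}
After conjugating $\Gamma$, the orbit $\gamma_0$ of the identity is closed, with primitive period $T_0$. The functions $x=g_{11}g_{21}$ and $y=g_{12}g_{22}$ of $g\in\mathrm{PSL}_2(\R)$ are invariant under left multiplication by diagonal matrices. So they descend to a tubular neighborhood of $\gamma_0$, in which $Xx=x$, $Xy=-y$ and $\gamma_0=\{x=y=0\}$.

Take a real cutoff $\chi$ supported in this neighborhood and equal to $1$ near $\gamma_0$. The function
\[
h:=\chi\cdot(x,y)+i(1-\chi)\cdot(1,0):\ \mathcal N\to\C^2
\]
vanishes exactly on $\gamma_0$. There is a smooth trace-free matrix function $\mathsf A$ with $Xh=\mathsf Ah$ and $\mathsf A=\operatorname{diag}(1,-1)$ near $\gamma_0$. Indeed, the conditions $Xh=\mathsf Ah$ and $\tr\mathsf A=0$ are affine and are smoothly solvable near every point where $h\ne0$, so local solutions can be glued.

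Let $\alpha$ be the parallel transport of $\X:=X-\mathsf A$ on $\mathcal N\times\C^2$. It has determinant $1$ and preserves $h$. Therefore $\tau_\gamma:=\tr\alpha_{\gamma(0),T_\gamma}$ satisfies
\begin{equation}\label{eq:tau}
\tau_\gamma-2=\begin{cases}e^{T_\gamma}+e^{-T_\gamma}-2=|\det(\mathrm{id}-\mathcal P_\gamma)|&\text{if $\gamma$ is an iterate of $\gamma_0$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{example}[Scalar Weights on a Vector Bundle]
For scalar $f$, equation \eqref{eq:tau} gives
\[
Z_f^\X(\lambda)=2Z_f^X(\lambda)+\frac{1}{e^{\lambda T_0}-1}\int_{\gamma_0}f .
\]
By \eqref{eq:holo}, the point $2\pi i/T_0$ is a resonance of $\X$, and its invariant Ruelle distribution is $f\mapsto T_0^{-1}\int_{\gamma_0}f$. No scalar weight vanishing on $\gamma_0$ detects it, although the flow is a mixing Anosov flow.
\end{example}

\begin{example}[A Degenerate Trapped Set]
Fix an integer $\mu>\sup\|\mathsf A\|\geq1$ and consider the flow
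\[
(w,\zeta)\longmapsto(\varphi_t(w),e^{-\mu t}\alpha_{w,t}\zeta)\qquad\text{on }\mathcal N\times\C^2,
\]
with generator $Y$. Its trapped set $\mathcal N\times\{0\}$ is hyperbolic and mixing. Put $b:=e^{-\mu T_\gamma}$. The fiber directions multiply $|\det(\mathrm{id}-\mathcal P_\gamma)|^{-1}$ by $b^4(1-\tau_\gamma b+b^2)^{-2}$. For $\tau_\gamma=2$ this factor is $\sum_{k\geq0}\binom{k+3}{3}b^{k+4}$. For the iterates of $\gamma_0$, \eqref{eq:tau} and the mean value theorem give the additional contribution
\[
\frac{b^4}{\tau_\gamma-2}\Big((1-\tau_\gamma b+b^2)^{-2}-(1-2b+b^2)^{-2}\Big)=2b^5\big(1+O(e^{-(\mu-1)T_\gamma})\big).
\]
Writing $f$ also for its restriction to $\mathcal N\times\{0\}$, we obtain
\[
Z_f^Y(\lambda)=\sum_{k\ge0}\binom{k+3}{3}Z_f^X\big(\lambda+(k+4)\mu\big)+\Big(\frac{2}{e^{(\lambda+5\mu)T_0}-1}+H(\lambda)\Big)\int_{\gamma_0}f,
\]
with $H$ holomorphic in $\re\lambda>1-6\mu$. By \eqref{eq:holo} the series is holomorphic at $\lambda_0=-5\mu+2\pi i/T_0$. So $\lambda_0$ is a resonance of the scalar operator $Y$, and its invariant Ruelle distribution $2T_0^{-1}\int_{\gamma_0}$ is supported on one closed orbit. If $Q$ is disjoint from this orbit, all three parts of Theorem \ref{thm:main} fail.
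\end{example}

\subsection{Generic Simplicity}\label{app.3}

We call a resonance \emph{simple} if $\Pi_{\lambda_0}$ has rank one.

\begin{theorem}[Generic Simplicity of Resonances]\label{thm:simple}
Let $\varphi_t$ be a transitive Anosov flow. For $F$ in a dense $G_\delta$ subset of $\F_Q$, all resonances of $\X+F$ are simple. If $\E$ is a line bundle, the same holds within the real valued $F\in\F_Q$.
\end{theorem}

\begin{proof}
Fix $R>0$. By \cite{DZ} there is an anisotropic Sobolev space on which, for all $F$ near $0$, the spectrum of $-\X-F$ in $\re\lambda>-R-1$ is discrete and consists of the resonances. The residues of the resolvent are the Riesz projections, and $F$ acts with norm $O(\|F\|_{C^N})$ for some $N$. The same is true around any $F_0$, so analytic perturbation theory \cite{Kato} applies. In particular, the set of $F$ for which all resonances in $|\lambda|\le R$ are simple is open. By Baire's theorem it suffices to show that it is dense. Replacing $\X$ by $\X+F_0$, we only need to show that its closure contains $0$.

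Let $|\lambda_0|\le R$ be a resonance, $\Pi:=\Pi_{\lambda_0}$ and $V:=V_+(\lambda_0)$. Let $\Pi_F$ be the Riesz projection of $-\X-F$ for a small circle around $\lambda_0$. The resonances inside the circle are the eigenvalues of $-M(F)$, where
\[
M(F):=(\Pi\,\Pi_F|_V)^{-1}\,\Pi(\X+F)\Pi_F|_V\in\End V
\]
is holomorphic in $F$. Differentiating $\Pi_F^2=\Pi_F$ at $0$ gives $\Pi\,(d\Pi_F)\,\Pi=0$, and so $dM(0)F=\Pi F|_V$. Every nonzero linear functional on $\End V$ sends $\Pi F|_V$ to $\langle\m(W),F\rangle$ for some nonzero $W\in V_+(\lambda_0)\otimes V_-(\lambda_0)$. By Theorem \ref{thm:product}, $dM(0)$ therefore maps $\F_Q$ onto $\End V$.

Choose a finite dimensional subspace of $\F_Q$ on which this surjectivity holds for each of the finitely many $\lambda_0$. For a line bundle, choose it spanned by real functions. On this subspace each $M$ is a submersion at $0$. So the product of the discriminants of their characteristic polynomials is a nonzero holomorphic germ. It is nonzero at points arbitrarily close to $0$, and these points can be taken real.
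\end{proof}

We close with a comparison. J\'ez\'equel \cite{Jez} proved that the resonances of a generic smooth expanding map are simple, and he pointed out the corresponding question for Anosov systems. As in \cite{CDDP}, his proof combines a first variation with a support theorem, and we have followed this scheme. For expanding maps the resonant states are smooth, whereas here both factors are distributions and Theorem \ref{thm:product} is needed. Theorem \ref{thm:simple} concerns perturbations of the potential only; perturbations of the vector field are not treated here.

\end{document}
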